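\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\title{A note on Raviolo's Torelli theorem for curves with a pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ define a complete base-point-free pencil of degree $g-1$ on a generic
curve $C$ of genus $g\geqslant4$. Raviolo showed that the pair $(C,L)$ can be
read from the infinitesimal invariant of the normal function
$L^{\otimes2}\otimes\omega_C^{-1}$. We give a short proof, in which one
B\'ezout-type identity yields both the vanishing and the non-vanishing of the
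invariant.
\end{abstract}

\section*{Introduction}
A generic curve of genus $4$ has two trigonal pencils, and their difference
is a normal function. Griffiths \cite{grif} found that its infinitesimal
invariant cuts out the canonical curve on the quadric containing it. The
general theory of the invariant was developed by Green \cite{green} and Voisin
\cite{voi}, and Collino and Pirola \cite{cp} obtained a Torelli theorem of the
same kind in genus $3$ from the Ceresa cycle.

Raviolo \cite{rav} extended Griffiths' theorem to every genus $g\geqslant4$.
A pencil $|L|$ of degree $g-1$ and its residual pencil $|M|$, where
$M=\omega_C\otimes L^{-1}$, define a map $\phi$ from $C$ to a smooth quadric
$Q$. To each $q\in Q$ that is not a singular point of $\phi(C)$ he attaches a
holomorphic form $\omega_q$ and a first order deformation $\xi_q$. He proves
that the infinitesimal invariant of $L\otimes M^{-1}$ vanishes on
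$\xi_q\otimes\omega_q$ exactly when $q\in\phi(C)$, and deduces that it
reconstructs $(C,L)$ \cite[Theorem 2.6, Corollary 2.8]{rav}. His proof has two
separate parts. On $\phi(C)$ it applies a formula of Griffiths to a Schiffer
variation. Off $\phi(C)$ it realizes $\xi_q$ by a rank two bundle, compares
two diagrams of exact sequences, and applies Voisin's description of the
invariant.

More recently Verni \cite{verni} has refined the genus $4$ theorem by
algebraic methods. The work closest in technique to this note is that of
Fassina and Pirola \cite{fp}, who prove non-vanishing statements by applying
Griffiths' formula to higher Schiffer variations. With Biswas \cite{bfp} they
use this method for normal functions of the form
$L^{\otimes2}\otimes\omega_C^{-1}$, to study when these are locally constant.

We prove Raviolo's theorem by a single computation. A point of $Q$ is a pair
of sections $s$ of $L$ and $t$ of $M$, up to scalars. If $\theta$ is a
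Dolbeault representative of $\xi_q$, one can solve $\db u=t\theta$ and
$\db v=s\theta$. Then
\[
tv-su=c
\]
is a constant, and the invariant equals $(g-1)c$. A common zero of $s$ and $t$
forces $c=0$. Without a common zero, $c=0$ would make $\theta$ exact. The
argument needs no explicit model of $\xi_q$ and does not use Voisin's
description. It applies unchanged at the singular points of $\phi(C)$, and it
also gives the reconstruction when $|M|$ has base points.

There are two sections. The first recalls the invariant and, to keep the note
self-contained, proves Griffiths' formula. The second proves Raviolo's results
(Theorem~\ref{main} and Corollary~\ref{torelli}).

\section{The infinitesimal invariant of a family of divisors}
The material of this section is known; see \cite{grif} and
\cite[Chap.~7]{voi2}. Let $\mathcal C\to B$ be the Kuranishi family of a
smooth complex projective curve $C=C_0$, so that $T_{B,0}=H^1(T_C)$. We shrink
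$B$ freely. Let $\mathcal H$ be the bundle with fibres $H^1(C_b,\mathbb C)$,
let $\nabla$ be its Gauss--Manin connection, and let
$\mathcal F\subset\mathcal H$ be the subbundle of holomorphic forms.

Two holomorphic families $D_b,E_b$ of effective divisors of the same degree
define a normal function $\nu(b)=AJ_{C_b}(D_b-E_b)$. Choose continuously
varying $1$-chains $\Gamma_b$ with boundary $D_b-E_b$, and a holomorphic
section $\widetilde\nu$ of $\mathcal H$ lifting $\nu$, so that
$\int_{C_b}\widetilde\nu\wedge\eta=\int_{\Gamma_b}\eta$ for
$\eta\in\mathcal F_b$. The infinitesimal invariant is the linear form on the
kernel of the cup product $H^1(T_C)\otimes H^0(\omega_C)\to H^1(\OO_C)$
given by
\[
\delta\nu(0)\Big(\sum_i\xi_i\otimes\omega_i\Big)
=\sum_i\int_C\nabla_{\xi_i}\widetilde\nu\wedge\omega_i .
\]
It is independent of the lifting. We write $Z(\sigma)$ for the divisor of
zeros of a section $\sigma$. For a function $h$ and a divisor $D=\sum m_pp$ we
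put $h(D)=\sum m_ph(p)$.

\begin{teo}[{Griffiths \cite[(6.18)]{grif}}]\label{formula}
Let $\omega$ be a holomorphic form with $Z(\omega)\geqslant D_0$ and
$Z(\omega)\geqslant E_0$. Let $\theta$ be a Dolbeault representative of
$\xi\in H^1(T_C)$, and suppose that $\theta\cdot\omega=\db h$ with
$h\in C^\infty(C)$. Then
\[
\delta\nu(0)(\xi\otimes\omega)=h(D_0)-h(E_0).
\]
\end{teo}

\begin{proof}
We follow the usual argument (compare \cite[Section 5]{fp}), allowing multiple
points. Another choice of $\theta$ and $h$ adds to $h$ a constant and a term
$w\cdot\omega$, with $w$ a smooth section of $T_C$. This does not change
$h(D_0)-h(E_0)$, so it is enough to prove the formula for one choice.

Restrict to a disc in $B$ with coordinate $\tau$ and
$\partial/\partial\tau=\xi$ at $0$. Extend $\omega$ to a holomorphic section
$\omega_\tau$ of $\mathcal F$. Since $\xi\cdot\omega=0$, the class
$\nabla_\xi\omega_\tau$ lies in $\mathcal F_0$. Subtracting from $\omega_\tau$
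an extension of this class multiplied by $\tau$, we may assume that
$\nabla_\xi\omega_\tau=0$. The Leibniz rule then gives
\[
\delta\nu(0)(\xi\otimes\omega)
=\frac{\partial}{\partial\tau}\Big|_{\tau=0}\int_{\Gamma_\tau}\omega_\tau .
\]
Choose a $C^\infty$ trivialization of the family that is holomorphic near the
points of $D_0+E_0$, and let $\theta$ be its Kodaira--Spencer form. The
$\omega_\tau$ become closed forms on $C$. Their $\tau$-derivative at $0$ has
$(0,1)$-part $\theta\cdot\omega$ and cohomology class
$\nabla_\xi\omega_\tau=0$. Hence it equals $dh$ for a function $h$ with
$\db h=\theta\cdot\omega$.

We may take $\Gamma_\tau-\Gamma_0$ to consist of short segments joining the
points of $D_0$ and $E_0$ to those of $D_\tau$ and $E_\tau$. Let $z$ be a
coordinate centred at a point of multiplicity $m$ in $D_0$. There $D_\tau$ has
an equation $z^m+O(|\tau|)=0$, while $\omega_\tau=O(|z|^m+|\tau|)\,dz$. So
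$\omega_\tau=O(|\tau|)\,dz$ on the corresponding segments, whose lengths tend
to $0$. The same holds for $E_\tau$. The segments therefore contribute
$o(|\tau|)$ to the integral, and the derivative is
$\int_{\Gamma_0}dh=h(D_0)-h(E_0)$.
\end{proof}

\section{The Torelli theorem for $(C,L)$}
Let $C$ be a generic curve of genus $g\geqslant4$. Let $L$ be a
base-point-free line bundle of degree $g-1$ with $h^0(L)=2$, and put
$M=\omega_C\otimes L^{-1}$. Then $T_C=L^{-1}\otimes M^{-1}$, and $h^0(M)=2$ by
Riemann--Roch. Genericity is used only through two standard facts.
\begin{itemize}
\item[(a)] The Petri map $H^0(L)\otimes H^0(M)\to H^0(\omega_C)$ is injective
\cite{gie}.
\item[(b)] $C$ has no map of degree $n$, with $2\leqslant n\leqslant g-1$,
onto a curve of positive genus. (By Riemann--Hurwitz, such covers depend on at
most $2g-2<3g-3$ parameters.)
\end{itemize}
By (a), the relative Brill--Noether variety $\mathcal W^1_{g-1}$ is smooth
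over $B$ at $L$ (see \cite[Chap.~XXI]{acg}). So $L$ extends to a holomorphic
family $L_b$ with $h^0(L_b)=2$ for all $b$. We fix any such family, put
$M_b=\omega_{C_b}\otimes L_b^{-1}$, and consider the normal function
\[
\nu(b)=L_b\otimes M_b^{-1}=L_b^{\otimes2}\otimes\omega_{C_b}^{-1}.
\]
Let $V$ be the image of the Petri map, and let $\phi:C\to\PP V^*\cong\PP^3$ be
the morphism defined by the moving part of $|V|$. The base divisor $F$ of
$|V|$ is that of $|M|$. The setting of \cite{rav} is $F=0$; see
Remark~\ref{base}.

\subsection{The forms $\omega_q$}
Put $Q=\PP H^0(L)\times\PP H^0(M)$. For $q=([s],[t])\in Q$ define, as in
\cite{rav},
\[
\omega_q=st,\qquad W_q=s\,H^0(M)+H^0(L)\,t\subset V .
\]
Sending $q$ to the hyperplane $W_q$ is the Segre embedding. It identifies $Q$
with a smooth quadric in $\PP V^*$, whose tangent plane at $q$ is
$\{\omega_q=0\}$.

For $p\in C$ let $s_p\in H^0(L)$ and $t_p\in H^0(M)$ be the non-zero sections,
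unique up to scalars, with $Z(s_p)\geqslant p$ and $Z(t_p)\geqslant F+p$. The
point $\phi(p)$ is the hyperplane of forms in $V$ vanishing on $F+p$, so
$\phi(p)=([s_p],[t_p])$. Consequently
\begin{equation}\label{common}
s\text{ and }t\text{ have a common zero}\iff q\in\phi(C)\cup R,
\end{equation}
where $R$ is the union of the lines $\{[s_p]\}\times\PP H^0(M)$ for $p$ in the
support of $F$. If $F=0$, then $R$ is empty.

\subsection{The deformations $\xi_q$}
In \cite{rav}, $\xi_q$ is a generator of
$\Ann W_q=\{\xi\in H^1(T_C)\mid\xi\cdot W_q=0\}$. It is more convenient to
multiply by $s$ and $t$ separately, so we set
\[
A_q=\{\xi\in H^1(T_C)\mid
\xi\cdot t=0\text{ in }H^1(L^{-1}),\ \ \xi\cdot s=0\text{ in }H^1(M^{-1})\}.
\]
Clearly $A_q\subset\Ann W_q$. In particular $\xi\cdot\omega_q=0$ for
$\xi\in A_q$.

\begin{lem}\label{ann}
For every $q\in Q$ we have $A_q\neq0$. If $F=0$, then $A_q=\Ann W_q$.
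\end{lem}

\begin{proof}
We have $h^1(T_C)=3g-3$ and $h^1(L^{-1})=h^1(M^{-1})=2g-2$. So the kernels of
$s$ and of $t$ on $H^1(T_C)$ have dimension at least $g-1$. Both lie in the
kernel of $st:H^1(T_C)\to H^1(\OO_C)$. This map is onto, because the cokernel
of $st:T_C\to\OO_C$ has finite support. Its kernel thus has dimension
$2g-3<2(g-1)$, and $A_q\neq0$.

Complete $s$ to a basis $s,s'$ of $H^0(L)$. The sequence of the
base-point-free pencil trick,
\[
0\longrightarrow L^{-1}\xrightarrow{(s,s')}\OO_C^{\oplus2}
\longrightarrow L\longrightarrow0,
\]
is exact on global sections, so $H^1(L^{-1})\to H^1(\OO_C)^{\oplus2}$ is
injective. For $\xi\in\Ann W_q$ this map sends $\xi\cdot t$ to
$(\xi\cdot st,\xi\cdot s't)=0$. Hence $\xi\cdot t=0$. If $F=0$, the same
argument applied to $M$ gives $\xi\cdot s=0$.
\end{proof}

\subsection{The value of $\delta\nu$}

\begin{teo}\label{main}
Let $q\in Q$, and let $\xi_q$ be any non-zero element of $A_q$. Then
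\[
\delta\nu(0)(\xi_q\otimes\omega_q)=0\iff q\in\phi(C)\cup R .
\]
In particular, if $F=0$ and $\xi_q$ is any non-zero element of $\Ann W_q$,
then $\delta\nu(0)(\xi_q\otimes\omega_q)$ is zero for $q\in\phi(C)$ and
non-zero for $q\in Q\setminus\phi(C)$.
\end{teo}

\begin{proof}
Since $h^0(L_b)=h^0(M_b)=2$ for all $b$, the sections $s,t$ extend to
holomorphic families $s_b,t_b$. Then $\nu(b)=AJ_{C_b}(Z(s_b)-Z(t_b))$, and
Theorem~\ref{formula} applies to $\omega_q=st$.

Let $\theta$ represent $\xi_q$. By the definition of $A_q$ there are smooth
sections $u$ of $L^{-1}$ and $v$ of $M^{-1}$ with $\db u=t\theta$ and
$\db v=s\theta$. The functions $tv$ and $su$ both solve
$\db h=\theta\cdot\omega_q$, so they differ by a constant:
\begin{equation}\label{bezout}
tv-su=c .
\end{equation}
The solution $h=tv$ takes the value $c$ at the zeros of $s$ and the value $0$
at the zeros of $t$. Theorem~\ref{formula} gives
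\[
\delta\nu(0)(\xi_q\otimes\omega_q)=(g-1)\,c .
\]
If $s$ and $t$ have a common zero, evaluating \eqref{bezout} there gives
$c=0$. If they have none, then $c\neq0$: otherwise $u/t$ and $v/s$ would glue
to a smooth section $w$ of $T_C$ with $\db w=\theta$, contrary to
$\xi_q\neq0$. The first assertion now follows from \eqref{common}, and the
second from Lemma~\ref{ann}.
\end{proof}

As in \cite{rav}, reconstruction means reading the pair from the zeros of
$\delta\nu(0)$ on the tensors $\xi_q\otimes\omega_q$ parametrized by the ruled
quadric $Q$.

\begin{cor}\label{torelli}
The pair $(C,L)$ is reconstructed by $\delta\nu(0)$.
\end{cor}

\begin{proof}
By Lemma~\ref{ann} and Theorem~\ref{main}, the set of $q\in Q$ such that
$\delta\nu(0)$ vanishes on $A_q\otimes\omega_q$ is $\phi(C)\cup R$. The curve
$\phi(C)$ spans $\PP^3$, so it is the only component of this set that is not a
line. Let $N$ be its normalization and $f:C\to N$ the map induced by $\phi$.
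The two projections of $Q$ pull $\OO_{\PP^1}(1)$ back to $L$ and $M(-F)$ on
$C$. It is therefore enough to show that $\deg f=1$, for then $N$ with the
pencil cut by the first ruling is $(C,|L|)$.

We have $\deg f\leqslant\deg L=g-1$. If $\deg f>1$, then $N\cong\PP^1$ by (b).
Thus $L=f^*\OO(k)$ and $M(-F)=f^*\OO(l)$, where $k,l\geqslant1$ are the
degrees of the projections on $N$. As $h^0(L)=h^0(M)=2$, we get $k=l=1$. Then
$\phi(C)$ is a conic, which cannot span $\PP^3$.
\end{proof}

\begin{oss}
The proof did not need the uniqueness of $\xi_q$ or its explicit form, but
both follow from it. Let $F=0$.

If $q\notin\phi(C)$, the linear form
$\xi\mapsto\delta\nu(0)(\xi\otimes\omega_q)$ is injective on $A_q$, so
$\dim A_q=1$. With $c=1$, identity \eqref{bezout} is a smooth splitting of the
Koszul extension $0\to T_C\to L^{-1}\oplus M^{-1}\to\OO_C\to0$, by which
Raviolo describes $\xi_q$. One may take $v=\rho/t$ and $u=(\rho-1)/s$, where
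$\rho$ is smooth, equal to $1$ near $Z(s)$ and to $0$ near $Z(t)$. This gives
$\xi_q=[\db\rho/\omega_q]$, a sum of the higher Schiffer classes of
\cite[Section 4]{fp}.

If $q=\phi(p)$ is a smooth point of $\phi(C)$, the greatest common divisor of
$Z(s)$ and $Z(t)$ is $p$. Then $u/t=v/s$ is a smooth section of $T_C(p)$. So
$A_q$ is the kernel of $H^1(T_C)\to H^1(T_C(p))$, the line spanned by the
Schiffer variation at $p$.
\end{oss}

\begin{oss}\label{base}
In \cite{rav} the system $|V|$ is taken to be base-point free. This does not
follow from the hypothesis on $L$. A generic curve of genus $6$ is the
normalization of a plane sextic with four nodes. The lines through a smooth
point $p$ cut a complete base-point-free pencil $|L|$ of degree $5$, and $|M|$
is $p$ plus the pencil cut by the conics through the nodes. When $F\neq0$, the
Schiffer variations at the points of $F$ lie in every $\Ann W_q$. This is why
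$\xi_q$ is chosen in $A_q$ in that case.
\end{oss}

\begin{oss}
For $g=4$ we have $V=H^0(\omega_C)$ and $F=0$, and $\phi$ is the canonical
embedding. Theorem~\ref{main} then recovers the canonical curve inside its
quadric, which is the theorem of Griffiths \cite[Section 6(d)]{grif}.
\end{oss}

\end{document}
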